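\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introremark}{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
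\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathbf m}
\newcommand{\qq}{\mathsf q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Heegner cycles over totally real fields]
{Modularity of Heegner Cycles over Totally Real Fields of Degree at Most Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(F\) be a totally real field of degree \(d\le6\). For every Shimura
curve over \(F\), every level and every weight, we prove that the Heegner
cycles on the Kuga--Sato varieties of Mumford's family are the
coefficients of a Hilbert cusp form with values in the ordinary Chow
group. For modular curves this is a recent theorem of Du.

The rational equivalences are constructed on fibre powers of a family
of K3 surfaces. They are carried to the abelian scheme by the Kuga--Satake
correspondence. We quote its algebraicity from Floccari for \(d\le2\),
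and from a recent preprint of OpenAI in general. Our results on the K3
family do not use it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Du has proved that the Heegner cycles on the Kuga--Sato varieties over
\(X_0(N)\) form a cusp form modulo rational equivalence
\cite[Theorems~1.1 and~1.2]{Du}. His relations come from Kummer surfaces
of products of elliptic curves, so they are tied to the ground field
\(\Q\). Do the Heegner cycles of a Shimura curve over a totally real
field form a Hilbert modular form in the Chow group?
Theorem~\ref{main} shows that they do for every field of degree at most
six, with no condition on the quaternion algebra, the level or the
weight. We do not settle the case of larger degree.

\subsection{Heegner cycles}
Varieties are over \(\CC\), and Chow groups have complex coefficients.
Let \(F\) be totally real of degree \(d\), with ring of integers \(\cO_F\)
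and norm \(\Nm\). A subscript \(i\) denotes the component at the \(i\)-th
real place. Let \(B\) be a quaternion algebra over \(F\) which is split at
the first real place and at no other real place. On its trace-zero space
\(V\) put \(Q=\alpha\operatorname{Nrd}\), with the totally positive
\(\alpha\) of Lemma~\ref{alpha}. This factor only rescales the variable
of the generating series. The rational form \(\qq=\tr_{F/\Q}Q\) has
signature \((3d-2,2)\).

Let \(\Gamma\subset B^1\) be a torsion-free congruence subgroup and
\(X=\Gamma\backslash\HH\). Then \(V\) is a variation of Hodge structure
of K3 type on \(X\). Let \(A\to X\) be an abelian scheme whose rational
first homology is the Clifford algebra of \((V,\qq)\), with its
Kuga--Satake Hodge structure. Up to isogeny it is a power of Mumford's
family for the corestriction of \(B\); compare \cite{vG}. For
\(B=M_2(\Q)\) it is a power of the universal elliptic curve. Our Kuga--Sato
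varieties are the fibre powers of \(A\).

Fix a weight \(\m=(m_1,\dots,m_d)\in\Z_{\ge0}^d\) with
\(a=|\m|\ge1\). A vector \(x\in V\) with \(Q(x)\gg0\) is a Hodge class at
exactly one point of \(\HH\). Let \(P_x\in X\) be the image of that point.
Left multiplication by \(x\) is a quasi-endomorphism of the fibre at
\(P_x\), and it defines a mixed divisor \(D_x\) on the square of the
fibre. Section~\ref{sec:abelian} constructs an analogue of Scholl's
projector with realization \(\bigotimes_i\Sym^{2m_i}\CC^2\). Its value on
\(D_x^{\boxtimes a}\), pushed forward from the fibre, is the
\emph{Heegner cycle} \(S_\m(x)\).

Write \(\cS\) for the Schwartz space of the finite adeles of \(V\). For a
\(\Gamma\)-invariant \(\varphi\in\cS\) and \(t\gg0\) put
\[
 Z_\m(t,\varphi)=\sum_{x\in\Gamma\backslash V,\ Q(x)=t}\varphi(x)S_\m(x)
 \ \in\ \CH^{a+1}(A^{2a}).
\]

\subsection{Chow-valued modularity and vanishing}
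Let \(\widetilde G\) be the double cover of \(\SL_2(F)\) given by the square
roots of \(\Nm(\mathsf cz+\mathsf d)\), \(z\in\HH^d\). It acts on the right
on functions on \(\HH^d\) in weight \(\frac32+\m\). It also acts on the
right on \(\cS\), by the Weil representation of the theta series of \(V\).
Put \(e(s)=e^{2\pi is}\),
\(n(r)=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)\),
\(m(u)=\operatorname{diag}(u,u^{-1})\) and
\(w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\).
Up to eighth roots of unity,
\[
 \varphi|n(r)=e(\tr rQ)\varphi,\qquad
 \varphi|m(u)=|\Nm u|^{3/2}\varphi(\,\cdot\,/u),\qquad
 \varphi|w=\widehat\varphi .
\]
Let \(S(\varphi)\) be the finite-dimensional space of Hilbert cusp forms
of weight \(\frac32+\m\) for the stabilizer of \(\varphi\).

\begin{theorem}[Chow-valued Hilbert modularity]\label{main}
Let \(d\le6\). For every \(B\), \(\Gamma\), \(\m\) and \(\varphi\),
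\[
 \Phi_\m(\varphi)(z)=\sum_{t\gg0}e(\tr tz)\otimes Z_\m(t,\varphi)
 \quad\text{belongs to}\quad S(\varphi)\otimes\CH^{a+1}(A^{2a}).
\]
Moreover \(\Phi_\m(\varphi)|g=\Phi_\m(\varphi|g)\) for all
\(g\in\widetilde G\).
\end{theorem}

For \(d>1\), Koecher's principle excludes weakly holomorphic forms with
poles. The vanishing theorem therefore takes the following form.

\begin{corollary}[Vanishing in the Chow group]
Let \(d\le6\). If a finite sum \(\sum_t p_t\,c_f(t)\) of Fourier
coefficients is zero for every \(f\in S(\varphi)\), then
\(\sum_tp_tZ_\m(t,\varphi)=0\) in \(\CH^{a+1}(A^{2a})\).
\end{corollary}

\begin{introremark}[Scope of the theorem]\leavevmode
\begin{enumerate}
\item \emph{The quoted correspondence.} The projector and the last step
of the proof use the following statement for one K3 surface.
\begin{quote}
(KS) The Kuga--Satake embedding of the rational transcendental lattice
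\(T\) into \(\operatorname{End}(C^+(T))\) is induced by an algebraic cycle.
\end{quote}
Floccari proved (KS) when \(T\) embeds rationally in
\(U^3\oplus\langle-n\rangle\) for some \(n>0\) \cite[\S1]{Fl}. This
suffices for \(d\le2\). For \(3\le d\le6\) we rely on the preprint
\cite{OAI}, whose main theorem is (KS) for every projective K3 surface.
We have not checked its proof.
\item \emph{Modular curves.} A genus character is a Schwartz function. For
\(B=M_2(\Q)\), the theorem thus includes the twisted series of \cite{Du}
on the open variety. The passage to the compact variety is
\cite[Lemma~B.3]{Du}. No result of \cite{Du} is used in our proofs.
\item \emph{The bound on the degree.} We embed \(V\), of rank \(3d\), in
the rank twenty lattice of an elliptic K3 surface. For \(d\ge8\) it fits
in no K3 surface, and a different source of cycles would be needed.
\end{enumerate}
\end{introremark}

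\subsection{Cycles on a family of K3 surfaces}
For \(d\le6\), a finite cover \(C\) of \(X\) carries a family \(S\to C\) of
K3 surfaces with transcendental part \(V\). Above \(P_x\), the space
\(Fx\) consists of divisor classes. Write \(x=\sum x_i\) in
\(Fx\otimes\CC\), and let \(h_a(x)\) be the harmonic part of the class
\(x^{\boxtimes a}\) on the fibre of \(S^a\). Define \(h_\m(x)\) by
\begin{equation}\label{components}
 h_a(ux)=\sum_{|\m|=a}u^\m h_\m(x)\qquad(u\in F),
\end{equation}
where \(u^\m=\prod u_i^{m_i}\). If all \(m_i\le1\), then \(h_\m(x)\) is a
nonzero multiple of the symmetric product \(\prod x_i^{m_i}\). Replacing
\(S_\m(x)\) by \(h_\m(x)\), supported on the pullback of \(P_x\), gives
classes \(T_\m(t,\varphi)\in\CH^{a+1}(S^a)\). The next theorem does not
use (KS).

\begin{theorem}[The series on the K3 family]\label{k3main}\leavevmode
\begin{enumerate}
\item For \(d\le6\), the classes \(T_\m(t,\varphi)\), \(t\gg0\), span a
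finite-dimensional space.
\item For \(d\le5\), the series \(\sum_te(\tr tz)\otimes T_\m(t,\varphi)\)
is a Hilbert quasimodular form of weight \(\frac32+\m\). It is a cusp form
if all \(m_i\le1\).
\end{enumerate}
\end{theorem}

Here a holomorphic \(f\) is called quasimodular if, for \(g\) in the
stabilizer of \(\varphi\), the function \(f|g\) is a fixed polynomial in
the \(\mathsf c_i/(\mathsf c_iz_i+\mathsf d_i)\) with holomorphic
coefficients.

\subsection{Relation to earlier work}
The case \(\m=0\) concerns divisors. It is due to Gross, Kohnen and Zagier
and to Borcherds over \(\Q\) \cite{GKZ,Bo}, and to Yuan, Zhang and Zhang
over totally real fields \cite{YZZ}. Funke and Millson proved modularity
with coefficients in cohomology \cite{FM}. Over \(\Q\), Zemel and
Du--Peng obtained it in quotients defined by modular forms \cite{Ze,DP},
before Du reached the Chow group. Liu conjectures motivic modularity in
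all balanced weights for unitary groups over totally real fields. For
unitary Shimura curves he proves a version for height pairings
\cite[Conjecture~3.36 and \S1.2]{Liu}. Theorem~\ref{main} concerns the
quaternionic analogue of his conjecture. It does not treat his motives,
which come from different abelian schemes.

Several of our tools are borrowed. Marian, Oprea and Pandharipande used
localization on Quot schemes to obtain Noether--Lefschetz relations
\cite{MOP}. Du identifies a geometric recurrence from its known solutions
and separates lattice cosets by harmonic theta series
\cite[\S\S5--6]{Du}. We apply both ideas to a different recurrence.
Dividing by the theta series of a complement is the embedding trick of
\cite{Bo,YZZ}. Our inductive bound on Fourier coefficients is in the
spirit of the automatic convergence theorems of Bruinier--Raum and
Pollack \cite{BR,Po}.

\subsection{Organization of the paper}
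Section~\ref{sec:families} attaches elliptic K3 surfaces to a Shimura
curve. Section~\ref{sec:quot} produces relations among their
Noether--Lefschetz cycles. Section~\ref{sec:solve} solves these relations
and obtains elliptic modular forms on the diagonal of \(\HH^d\).
Section~\ref{sec:level} determines which Schwartz functions are reached.
Section~\ref{sec:hilbert} proves convergence on \(\HH^d\) and the Hilbert
transformation law. Section~\ref{sec:abelian} passes to the abelian scheme.

\section{K3 surfaces over a Shimura curve}\label{sec:families}

\subsection{Harmonic tensors}
Over a smooth connected curve \(C\) we use relative Chow motives
\cite{DM}, allowing smooth proper algebraic spaces. Put
\(\CH(C,\cM)=\Hom(\one(-1),\cM)\). A point \(c\) and a class
\(y:\one\to\cM_c\) give an element \([c,y]\) of this group by pushforward.

Suppose that \(\cM\) has a symmetric self-duality and dimension \(r>0\).
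Write \(\qq(y)=(y,y)/2\), and let \(\delta:\one\to\Sym^2\cM\) be the inverse
form. Multiplication by \(\delta\) and contraction generate an action of
\(\mathfrak{sl}_2\), in which \(\Sym^a\cM\) has weight \(a+r/2>0\). The
formulas valid for a quadratic space therefore split \(\Sym^a\cM\) as
\(\bigoplus_j\delta^j\cH^{a-2j}\cM\). Let \(h_a(y)\) be the component of
\(y^a\) in the harmonic part \(\cH^a\cM\). It is a universal polynomial in
\(y\) and \(\qq(y)\delta\).

The Rankin--Cohen bracket in weights \(k_1,k_2\) is given by
\([q^\nu,q^{\nu'}]_j=R_j(\nu,\nu')q^{\nu+\nu'}\), where
\[
 R_j(\nu,\nu')=\sum_{i=0}^j(-1)^i\binom{k_1+j-1}{j-i}\binom{k_2+j-1}{i}
 \nu^i\nu'^{\,j-i}.
\]

\begin{lemma}[Splitting a harmonic tensor]\label{split}
Let \(\cM=\cM_1\oplus\cM_2\) be an orthogonal sum, with dimensions
\(r_1,r_2>0\). Put \(k_i=a_i+r_i/2\) and \(a=a_1+a_2+2j\). There is a
morphism \(\cH^a\cM\to\cH^{a_1}\cM_1\otimes\cH^{a_2}\cM_2\) which on every
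fibre sends
\[
 h_a(y_1+y_2)\longmapsto
 R_j(\qq(y_1),\qq(y_2))\,h_{a_1}(y_1)\otimes h_{a_2}(y_2).
\]
\end{lemma}
\begin{proof}
Projections and contractions define a morphism on \(\Sym^a\cM\) taking
\((y_1+y_2)^a\) to the right side. Precompose it with multiplication by
\(\delta_1\). By the \(\mathfrak{sl}_2\) relations this replaces \(\nu^i\) by
\(i(i+k_1-1)\nu^{i-1}\), up to a fixed factor. The same rule holds for
\(\delta_2\) and \(\nu'\). The sum of the two operations kills \(R_j\). The
morphism thus vanishes on multiples of \(\delta\).
\end{proof}

\subsection{Elliptic families}
An \emph{elliptic family} is a smooth proper algebraic space
\(\pi:S\to C\) which simultaneously resolves a family of Weierstrass K3
surfaces with rational double points. We require every line bundle on the
geometric generic fibre to come from \(S\). The zero section \(o\) and a
relative fibre class \(\mathsf f\) span a hyperbolic plane \(U\). With
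\(\qq(y)=-y^2/2\), the local system \(U^\perp\) has fibre the even
unimodular lattice \(I\!I_{18,2}\).

Conversely, a variation of K3 type with this lattice comes from an
elliptic family after a finite cover of the base curve. Indeed, its
period space is the coarse moduli space of Weierstrass K3 surfaces
\cite[Chapter~7]{OO}, and simultaneous resolutions exist after finite
base change \cite{Ar}.

The classes \(1,o,\mathsf f,o\mathsf f\) have an invertible Gram matrix over
\(\CH^*(C)\), since they do on a fibre. Let \(\cL\subset\mathfrak h(S/C)(1)\)
be their orthogonal complement. It has dimension \(20\) and realization
\(U^\perp\). Put \(\lambda=c_1(\pi_*\omega_{S/C})\). For \(m\ge1\) define
\[
 Y_a(m)=\sum_{(c,y)}\operatorname{ord}_c(y)\,[c,h_a(y)]
        -\lambda\sum_{y}h_a(y)\ \in\ \CH(C,\cH^a\cL).
\]
Both sums run over algebraic classes \(y\in U^\perp\) with \(\qq(y)=m\).
In the first, \(y\) is algebraic at an isolated point \(c\), and
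\(\operatorname{ord}_c(y)\) is the vanishing order of its period. In the
second, \(y\) is algebraic on the whole family.

\subsection{The trace form}
\begin{lemma}[Choice of the scaling]\label{alpha}
Let \(d\le6\). There are \(\alpha\gg0\) and a positive definite rational
quadratic space \(M\) of dimension \(20-3d\) with
\((V,\qq)\oplus M\simeq I\!I_{18,2}\otimes\Q\). For \(d=2\) we may also
arrange that \((V,\qq)\) has Witt index two.
\end{lemma}
\begin{proof}
Let \(M\) be the anisotropic space in the Witt class
\(I\!I_{18,2}-(V,\qq)\). It has signature \(20-3d\), and at a prime \(p\) its
class is that of \(-V_p\). By Hasse--Minkowski, its dimension is the
largest of the local anisotropic dimensions. For \(d\le5\) this proves the
first assertion for any \(\alpha\).

For \(d=2,6\) it suffices to ensure that no \(V_p\) has anisotropic
dimension four. This holds if the signed discriminant is a nonsquare at
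\(p\), or if \(p\) is odd and \(V_p\) contains a unimodular lattice. Modulo
squares, the discriminant is a constant times \(\Nm\alpha\). Since
\(4\nmid d\), some completion of \(F\) above \(p\) has degree not divisible by
four. By local class field theory its norm group contains a nonsquare.
We can therefore prescribe \(\alpha\) above the primes dividing
\(2\operatorname{disc}(F)\Nm(\operatorname{disc}B)\) so that the
discriminant is a nonsquare there. By Dirichlet's theorem, take
\(\alpha\gg0\) whose ideal away from these primes is one prime of degree
one. Below that prime the discriminant has odd valuation. All remaining
\(V_p\) contain unimodular lattices.
\end{proof}

An even unimodular lattice \(\Lambda\subset V\oplus M\) is preserved by a
congruence subgroup of \(\Gamma\), acting trivially on \(M\). It thus gives
an elliptic family \(S_\Lambda\) over a finite cover of \(X\). The
generically algebraic classes in \(U^\perp\) are those of \(M\), so
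\(\cL=\cV_\Lambda\oplus(M\otimes\one)\).

\begin{lemma}[Change of lattice]\label{change}
For two such lattices there is a morphism \(\cV_{\Lambda'}\to\cV_\Lambda\),
over a common finite cover, which sends \(h_a(x)\) to \(h_a(x)\) on every
fibre where \(x\in V\) is algebraic.
\end{lemma}
\begin{proof}
The two very general fibres have Hodge isometric rational second
cohomology. By Fu and Vial, their Chow motives are then isomorphic as
algebra objects, through a correspondence whose inverse is its transpose
\cite[Theorem~1 and Corollary~2]{FV}. It preserves the span of products of
divisors, so it induces an isometry of the transcendental motives. Spread
it over a finite cover. By specialization it is an isometry on every
fibre. Its realization commutes with a subgroup of finite index in
\(\Gamma\). It is therefore an element of \(F\) of square one, and we may
assume that it is \(1\). Divisor classes on a K3 surface are detected by
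cohomology. The morphism hence preserves both \(x\) and \(\delta\) on each
fibre.
\end{proof}

\subsection{The formal series}
Fix one lattice, with family \(S\) and motive \(\cV\), and fix \(a\ge1\).
Let \(\mathbf A\) be the direct limit of \(\CH(C,\cH^a\cV)\) over finite
covers. The transition maps are injective. By shrinking \(\Gamma\), we
obtain \(T_\m(t,\varphi)\in\mathbf A\) for every \(\varphi\in\cS\). Fix a
linear form \(\ell\) on \(\mathbf A\) and put
\begin{gather*}
 c_\m(t,\varphi)=\ell(T_\m(t,\varphi)),\qquad
 f_\m(\varphi)=\sum_{t\gg0}c_\m(t,\varphi)e(\tr tz),\\
 \vartheta(\varphi)(\tau)=\sum_{|\m|=a}f_\m(\varphi)(\tau,\dots,\tau).
\end{gather*}
These are formal series. Since \(h_\m(ux)=u^\m h_\m(x)\),
\begin{equation}\label{borel}
 f_\m(\varphi|\beta)=f_\m(\varphi)|\beta
 \qquad\text{for upper triangular }\beta\in\widetilde G .
\end{equation}

\section{Localization on the Quot scheme}\label{sec:quot}

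\begin{proposition}[Universal relations]\label{quot}
There are numbers \(c_{a,k,n}(m)\in\Q\), for even \(a\ge4\), \(k\ge4\),
\(n\ge0\) and \(m\ge1\), with the following properties.
\begin{enumerate}
\item If \(n\ge a/2\), then \(\sum_mc_{a,k,n}(m)Y_a(m)=0\) for every
elliptic family.
\item For \(m\ge2\) the number \(c_{a,k,n}(m)\) is zero unless
\(k+2m-2\le n\), and
\[
 \sum_{k,n}c_{a,k,n}(m)\zeta^n=\zeta^{-2}\rho(\zeta)\eta(\zeta)^aq(\zeta)^m .
\]
Here \(\rho\), \(\eta\) and \(\zeta^{-4}q(\zeta)\) are units of \(\Q[[\zeta]]\)
independent of \(a\) and \(m\).
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The virtual class.}
Put \(H=2o+k\mathsf f\). On the fibres consider subsheaves
\(E\subset\cO^2\) of rank two with \(c_1(E)=-H\) and \(c_2(E)=n\). The
quotient \(G\) is a nonzero torsion sheaf. The derived Quot space has
relative tangent complex \(R\Hom(E,G)\), of rank \(2n\).

Let \(\mathbf P\) be the derived Picard space of \(S/C\), rigidified along a
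section of \(\pi\). Its relative tangent complex is \(R^2\pi_*\cO[-1]\). Its
virtual class is thus a zero-cycle on each component. It is \(-\lambda\)
on a section, and it is the length \(\operatorname{ord}_c\) at an isolated
point.

Let \(\mathbf Q\) be the derived fibre over \(\cO(-H)\) of the determinant
map to \(\mathbf P\). The derivative of this map is the trace \cite{STV}.
Serre duality gives \(\operatorname{Ext}^2(E,G)=0\). The trace
\(\operatorname{Ext}^1(E,G)\to H^2(\cO)\) is onto, because its dual sends
\(1\) to the class of the nonsplit extension of \(G\) by \(E\). Hence
\(\mathbf Q\) is quasi-smooth over \(C\), of relative virtual dimension
\(2n+1\). This is the reduced theory of \cite{MOP}. The space \(\mathbf Q\)
satisfies the valuative criterion. It is of finite type, since \(\pi\) is
projective over a dense open set and on each fibre. It is therefore
proper over \(C\).

Let \(\mathbb G_m\) act on \(\cO^2\) with weights \(0,1\). On
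\(\mathbf Q\times_CS^a\), cap the virtual class with the product of the
\(a\) pullbacks of \(c_2(E)\), and push forward to \(S^a\). The result is an
equivariant class of codimension \(2a-2n-1\). Its component in
\(\CH^{a+1}(S^a)\) has degree \(a-2n-2\) in the equivariant parameter, so it
is zero when \(n\ge a/2\). We set the parameter equal to one, compute this
component by virtual localization \cite{GP,AKLPR}, and project to
\(\cH^a\cL\).

\smallskip\noindent\emph{The fixed loci.}
A fixed point is a sum \(E=J_1\oplus J_2\) with \(J_i=I_i(-D_i)\). Here
\(I_i\) is an ideal of colength \(n_i\), the \(D_i\) are effective or zero, and
\[
 D_1+D_2=H,\qquad n=n_1+n_2+D_1D_2 .
\]
Put \(\cK_i=R\Hom_\pi(J_i,\cO)\) and \(\cK_{ij}=R\Hom_\pi(J_i,J_j)\). If
\(J_i\ne\cO\), then \(H^0(J_i)=0\), so \(\cK_i\) has amplitude \([0,1]\).

If neither \(J_i\) is \(\cO\), the derived fixed locus is the product of the
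virtual projective bundles \(\mathbb P(\cK_1)\) and \(\mathbb P(\cK_2)\) over
\(S^{[n_1]}\times_CS^{[n_2]}\times_C\mathbf P\). The last factor records
\(D_1\), and the virtual class is pulled back from that of \(\mathbf P\). If
\(J_1=\cO\), the locus is \(\mathbb P(\cK_2)\) over \(S^{[n]}\), and similarly
if \(J_2=\cO\). Call these two loci \emph{principal}.

Let \(\xi_i\) be the hyperplane classes. Write \(e(\cK;s)\) for the Euler
class of \(\cK\) twisted by a line of class \(s\). Pushforward from
\(\mathbb P(\cK_i)\) divides by \(e(\cK_i;\xi_i)\) and takes the residue in
\(\xi_i\). With \(s=1+\xi_1-\xi_2\), the moving part of \(R\Hom(E,G)\) has
inverse Euler class
\[
 \frac{e(\cK_{12};s)\,e(\cK_{21};-s)}{e(\cK_1;\xi_1+1)\,e(\cK_2;\xi_2-1)} .
\]

\smallskip\noindent\emph{The shape of a contribution.}
We must now push forward from the Hilbert schemes a polynomial in the
Chern classes of the \(\cK_i\), the \(\cK_{ij}\) and the universal ideals.
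The induction over nested Hilbert schemes of \cite[\S3]{EGL} does this in
Chow; see \cite[Proposition~2.6]{Vo}, and \cite[\S5]{GNY} for two Hilbert
schemes. It applies unchanged to a smooth family. The global resolutions
used in it exist after pullback to a quasi-projective modification. The
outcome is a sum of classes
\begin{equation}\label{blocks}
 \beta\cdot\mathop{\boxtimes}_{I}\Delta_{I*}(\kappa_I).
\end{equation}
Here \(\beta\in\CH^*(C)\), the sets \(I\) partition \(\{1,\dots,a\}\), the map
\(\Delta_I\) is the small diagonal, and \(\kappa_I\) is a monomial in the
\(D_i\) and the Chern classes of \(T_{S/C}\).

Call \(|I|+\deg\kappa_I-2\) the excess of a block. The codimension of
\eqref{blocks} is \(a+\deg\beta\) plus the total excess. A block of
negative excess is the class \(1\) on one factor, and it dies in \(\cL\). A
block of excess zero is a divisor class or the diagonal of \(S^2\). The
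diagonal projects to a multiple of \(\delta\), so it dies in \(\cH^a\cL\).

On a principal locus, the divisor classes are combinations of \(H\) and
classes from \(C\). They too die in \(\cL\). A surviving term in codimension
\(a+1\) would have a single block, of excess one. This is impossible for
\(a\ge4\). The principal loci contribute zero.

Every other contribution is a sum over the zero-cycle of \(\mathbf P\). Each
summand is a class of codimension \(a\) on a fibre, where all surviving
blocks have excess zero. Let \(y\) be the component of \(D_1\) in
\(U^\perp\). The projected class is then a multiple of \(h_a(y)\), and we may
assume \(y\ne0\).

\smallskip\noindent\emph{The multiple.}
Choose \(\gamma\in U^\perp\otimes\CC\) with \(\gamma^2=0\) and
\(\gamma\cdot y=1\). The multiple is found by pairing with
\(\gamma^{\boxtimes a}\). The slant product of \(c_2(E)\) with \(\gamma\) is
\(\gamma_1+\gamma_2-s\), where \(\gamma_i\) is the induced class on
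\(S_c^{[n_i]}\). The multiple is therefore
\[
 \operatorname{Res}_{\xi_1,\xi_2}\sum_{n_1,n_2}
 \int_{S_c^{[n_1]}\times S_c^{[n_2]}}
 \frac{e(\cK_{12};s)\,e(\cK_{21};-s)\,(\gamma_1+\gamma_2-s)^a}
 {e(\cK_1;\xi_1)\,e(\cK_1;\xi_1+1)\,e(\cK_2;\xi_2)\,e(\cK_2;\xi_2-1)} .
\]
Put \(\chi_i=D_i^2/2+2\) and \(\nu=D_1D_2\). For \(n_1=n_2=0\) the quotient of
Euler classes equals
\[
 (-s^2)^{\chi_1+\chi_2-2-\nu}\,
 (\xi_1(\xi_1+1))^{-\chi_1}(\xi_2(\xi_2-1))^{-\chi_2}.
\]
Divide the general quotient by this expression. What remains is a power
series in \(\xi_1,\xi_2\), because \(R\Gamma(\cO(D_i))-\cK_i\) is the class of
a bundle of rank \(n_i\). Integrate it against \(\exp(\gamma_1+\gamma_2)\)
and sum with weight \(\zeta^{n_1+n_2}\). This generating series is
universal and is multiplicative for disjoint unions of surfaces. Its
logarithm is hence linear in the Chern numbers of
\((S_c,D_1,D_2,\gamma)\) \cite[Theorem~4.2]{EGL}, \cite[Theorem~5.1]{GNY}.
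Since \(\gamma^2=0\), the logarithm is affine under scaling of \(\gamma\).
It follows that the multiple is
\begin{equation}\label{weight}
 [\zeta^{n-\nu}\xi_1^{\chi_1-1}\xi_2^{\chi_2-1}]\
 A_0A_1^{\chi_1}A_2^{\chi_2}A_3^{\nu}A_4^{\,a}
\end{equation}
for universal units \(A_j\in\Q[[\zeta,\xi_1,\xi_2]]\). In particular it is
zero unless \(\chi_1,\chi_2\ge1\). In that case exactly one of \(\pm D_i\) is
effective, by Riemann--Roch.

\smallskip\noindent\emph{Summing the splittings.}
Write \(D_1=ro+i\mathsf f+y\) and \(m=\qq(y)\ge1\). As \(\mathsf f\) is nef,
\(r\in\{0,1,2\}\).

If \(r=0\), then \(\chi_1=2-m\), so \(m=1\). Intersecting with the nef class
\(o+2\mathsf f\) shows that \(D_1\) is effective for \(i>0\) and is not for
\(i<0\). For \(i=0\) it is effective for exactly one of \(\pm y\). The class
\(D_2\) is effective whenever \(\chi_2\ge1\). Since \(a\) is even, these terms
add up to a universal multiple of \(Y_a(1)\). The same holds for \(r=2\).

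If \(r=1\), both classes are effective whenever \(\chi_1,\chi_2\ge1\), and
\[
 \chi_1=i+1-m,\qquad\chi_1+\chi_2=k+2-2m,\qquad
 \nu=k+2m-2=\chi_1+\chi_2+4m-4 .
\]
Summing \eqref{weight} over the splittings defines \(c_{a,k,n}(m)\) and
proves (1).

For \(m\ge2\) only \(r=1\) occurs. The sum over \(k\) and \(i\) is then the sum
over all \(r_j=\chi_j-1\ge0\), \(j=1,2\). The series in (2) is
\[
 \zeta^{4m-2}\sum_{r_1,r_2\ge0}[\xi_1^{r_1}\xi_2^{r_2}]\
 A_0A_1A_2A_3^{4m-2}A_4^{\,a}\,(\zeta A_1A_3)^{r_1}(\zeta A_2A_3)^{r_2}.
\]
The Lagrange--Good formula evaluates the sum. One substitutes the
solution of \(\xi_j=\zeta A_jA_3\) in \(A_0A_1A_2A_3^{4m-2}A_4^a\), and divides
by a Jacobian which is a unit independent of \(a\) and \(m\). This proves
(2), with \(\eta=A_4\) and \(q(\zeta)=\zeta^4A_3^4\) evaluated at the solution.
\end{proof}

\section{Solving the recurrence}\label{sec:solve}

\subsection{The space of solutions}
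Let \(\mathcal Y_a\) be the space of series \(\sum_{m\ge1}y_mq^m\) with
\(\sum_mc_{a,k,n}(m)y_m=0\) for all \(k\ge4\) and \(n\ge a/2\). Write \(S_k\)
for the cusp forms of weight \(k\) on \(\SL_2(\Z)\).

\begin{lemma}[Known solutions]\label{test}
For even \(a\ge14\) one has \(S_{a+10}\subset\mathcal Y_a\).
\end{lemma}
\begin{proof}
Write \(I\!I_{18,2}=I\!I_{10,2}\oplus E_8\). The modular variety of
\(I\!I_{10,2}\) has dimension ten, and its Baily--Borel boundary has
dimension one. It thus contains a complete curve lying in no Heegner
divisor. Take an elliptic family over a cover of this curve, with
constant summand \(E_8\). By \cite{Bo}, the degrees of the Heegner
divisors, with constant term \(-\deg\lambda\ne0\), form a modular form of
weight six. This form is \(-(\deg\lambda)E_6\).

Apply Lemma~\ref{split} with \(a_1=0\) to Proposition~\ref{quot}(1), and
take degrees. We obtain \([E_6,\theta_P]_j\in\mathcal Y_a\) for every theta
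series of \(E_8\) with a harmonic polynomial \(P\) of degree \(a-2j\). By
Waldspurger's theorem, the series with \(\deg P=b>0\) span \(S_{b+4}\)
\cite{Wa}. Hence \(\mathcal Y_a\) contains \(E_6S_{a+4}\) and
\([E_6,S_{a+2}]_1\).

The first of these spaces consists of the forms in \(S_{a+10}\) vanishing at
\(\tau=i\). If \(4\mid a\), it is all of \(S_{a+10}\). Otherwise some
\(g\in S_{a+2}\) has \(g(i)\ne0\), and then \([E_6,g]_1(i)\ne0\).
\end{proof}

\begin{theorem}[The series of an elliptic family]\label{levelone}
For even \(a\ge14\) one has \(\mathcal Y_a=S_{a+10}\). Thus, for every
elliptic family, \(\sum_mq^m\otimes Y_a(m)\) lies in
\(S_{a+10}\otimes\CH(C,\cH^a\cL)\).
\end{theorem}
\begin{proof}
\emph{Polynomial solutions.}
Let \(y\in\mathcal Y_a\). After subtracting a cusp form we may assume
\(y_1=0\). Sum the relations over \(k\). By Proposition~\ref{quot}(2), the
power series \(\zeta^{-8}\rho\eta^ay(q(\zeta))\) is a polynomial of degree at
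most \((a-14)/2\). For \(a=14\) and \(y=\Delta^2\) it is a nonzero constant.
Write \(y=\Delta^2\phi\) and \(b=a-14\). Dividing by that constant, we find
that
\[
 p=\eta^b\phi(q(\zeta))\quad\text{is a polynomial of degree at most }b/2 .
\]
In particular \(g_4=\eta^4E_4\) and \(g_6=\eta^6E_6\) are polynomials of
degrees at most two and three. The modular invariant
\(j=1728g_4^3/(g_4^3-g_6^2)\) is therefore a rational function of \(\zeta\) of
degree at most six. It has a pole of order four at \(\zeta=0\).

\smallskip\noindent\emph{Modularity.}
Let \(L=\CC(\zeta)\cap\CC((q(\zeta)))\). Every element of \(L\) has order
divisible by four at \(\zeta=0\), so \([\CC(\zeta):L]\ge4\). Since
\(j\in L\) and \([\CC(\zeta):\CC(j)]\le6\), we have \(L=\CC(j)\). Now
\(\phi\,(E_4/E_6)^{b/2}=p\,(g_4/g_6)^{b/2}\) belongs to \(L\). Hence \(\phi\) is
a meromorphic modular form of weight \(b\), holomorphic at infinity.

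\smallskip\noindent\emph{Absence of poles.}
Regard \(g_4,g_6,p\) as binary forms of degrees \(2,3,b/2\). The function
\(\phi^{12}/\Delta^b\) of \(j\) is a constant times \(p^{12}/(g_4^3-g_6^2)^b\).
It is finite at \(j_0\in\CC\) if \(j_0\) has a preimage which is not a common
zero of \(g_4\) and \(g_6\). Each common zero lowers the degree of \(j\) by at
least two. If there is one, it is thus unique and \(\deg j=4\).

Suppose that this zero were the only preimage of \(j_0\). Then \(j\) would be
totally ramified over \(j_0\) and \(\infty\), hence unramified elsewhere. One
of the values \(0,1728\) differs from \(j_0\). Its preimages are multiple,
because the numerators of \(j\) and \(j-1728\) are constant multiples of
\(g_4^3\) and \(g_6^2\). This is a contradiction, so \(\phi\) is holomorphic.
\end{proof}

\subsection{Removing the definite complement}
For an even unimodular \(\Lambda\subset V\oplus M\) put \(L=\Lambda\cap V\).
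Let \(\cS_\Lambda\subset\cS\) be spanned by the characteristic functions of
the cosets of \(L\) in its dual \(L^\vee\) for \(\qq\). This space is stable
under the preimage of \(\SL_2(\Z)\) in \(\widetilde G\).

\begin{proposition}[Modularity on the diagonal]\label{diagonal}
For \(\varphi\in\cS_\Lambda\) the series \(\vartheta(\varphi)\) converges on
\(\HH\). In weight \(a+3d/2\) it satisfies
\(\vartheta(\varphi|\gamma)=\vartheta(\varphi)|\gamma\) for all \(\gamma\) over
\(\SL_2(\Z)\).
\end{proposition}
\begin{proof}
Put \(K=\Lambda\cap M\). The lattice \(\Lambda\) identifies the discriminant
forms of \(L\) and \(K\) up to sign, so their Weil representations are dual.
Let \(\Theta\) be the vector of the series \(\vartheta\) for the cosets of
\(L\). Let \(\theta_P\) be the vector-valued theta series of \(K\) with a
harmonic polynomial \(P\) of degree \(b\ge14\).

Apply Theorem~\ref{levelone} to \(S_\Lambda\) in degree \(a+b+2j\), and then
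Lemmas~\ref{split} and~\ref{change}. Vectors of \(M\) contribute nothing,
since \(h_a(0)=0\). We obtain
\begin{equation}\label{brackets}
 \sum_\mu[\Theta_\mu,\theta_{P,\mu}]_j\in S_{10+a+b+2j}\qquad(j\ge0).
\end{equation}
For odd \(a+b\) the sum is zero by symmetry. Let \(D=q\,d/dq\). Since
\(R_j(-1,1)>0\), each pairing \(\langle\Theta,D^j\theta_P\rangle\) is a
combination of derivatives of the sums \eqref{brackets}. It therefore
converges on \(\HH\).

At every \(\tau_0\in\HH\) the vectors \(D^j\theta_P(\tau_0)\) span
\(\CC[K^\vee/K]\). Indeed, if \(c\) annihilates them, then
\(\langle c,\theta_P\rangle=0\) identically in \(\tau\). On each sphere
\(\qq(v)=m>0\), the atomic measure with masses \(c(v)\), \(v\in K^\vee\), then
has a finite expansion in spherical harmonics. As \(\dim M\ge2\), this
measure is zero. Thus \(c=0\).

By Cramer's rule, \(\Theta\) converges near infinity and extends
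meromorphically to \(\HH\), with no pole at any \(\tau_0\). It thus converges
on \(\HH\). Let \(\Theta'\) be the difference of the two sides of the asserted
law. Brackets commute with the slash action, so \eqref{brackets} gives
\(\sum_\mu[\Theta'_\mu,\theta_{P,\mu}]_j=0\) for all \(j\) and \(P\). Hence
\(\langle\Theta',D^j\theta_P\rangle=0\), and \(\Theta'=0\).
\end{proof}

\section{Schwartz functions of arbitrary level}\label{sec:level}

Call \(\varphi\in\cS\) \emph{good} if, for every \(g\) over \(\SL_2(\Q)\), the
series \(\vartheta(\varphi|g)\) converges and equals \(\vartheta(\varphi)|g\).
Good functions form a space stable under these \(g\). Every element of
\(\SL_2(\Q)\) is an element of \(\SL_2(\Z)\) times an upper triangular matrix.
By Proposition~\ref{diagonal} and \eqref{borel}, each \(\cS_\Lambda\)
therefore consists of good functions.

\subsection{Local lattices}
For a rational prime \(p\), let \(\cS'_p\subset\cS(V_p)\) be spanned by the
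\(\Q_p^\times\)-dilates of the local spaces \(\cS_{\Lambda_p}\). Here
\(\Lambda_p\) runs over the even unimodular lattices in the split space
\(V_p\oplus M_p\). The space \(\cS'_p\) is stable under the Fourier transform
and under \(\mathrm O(V_p,\qq)\). Finitely many local lattices can be
prescribed at once, and local dilations come from a rational number up to
units. Every element of the restricted product \(\cS'=\bigotimes'_p\cS'_p\)
is thus good.

Call \(p\) \emph{isotropic} if \(M_p\) is isotropic.

\begin{lemma}[The local spaces]\label{local}
If \(p\) is isotropic, then \(\cS'_p=\cS(V_p)\). For every \(p\), the space
\(\cS'_p\) contains all functions supported on
\(\Omega_p=\{x:-\qq(x)\in\qq(M_p)\smallsetminus\{0\}\}\).
\end{lemma}
\begin{proof}
Let \(\epsilon,\epsilon'\) be a hyperbolic pair in \(M_p\). Choose an even
unimodular lattice \(\Lambda'\) in its orthogonal complement. For
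\(v\in V_p\), apply to \(\Z_p\epsilon+\Z_p\epsilon'+\Lambda'\) the isometry
\[
 \epsilon\mapsto\epsilon,\qquad
 \epsilon'\mapsto\epsilon'+v-\qq(v)\epsilon,\qquad
 y\mapsto y-(y,v)\epsilon\quad(y\in\Lambda').
\]
Call the image \(\Lambda_v\). The set of \(x\in V_p\) with
\(x+\epsilon'\in\Lambda_v+\Q_p\epsilon\) is \(v+(\Lambda'\cap V_p)\). Its
characteristic function lies in \(\cS_{\Lambda_v}\). We thus obtain every
coset of one fixed lattice, and their dilates span \(\cS(V_p)\).

Now let \(x\in\Omega_p\), and take \(v\in M_p\) with \(\qq(v)=-\qq(x)\). Add a
fixed even unimodular lattice in \(\langle x,v\rangle^\perp\) to the span of
the hyperbolic pair \(p^{-r}(x+v)\), \(p^r(x-v)/4\qq(x)\). The intersections
\(L_r\) of these lattices with \(V_p\) stay bounded as \(r\to\infty\), and
\(p^{-r}x\in L_r^\vee\). Hence \(\cS'_p\) contains the characteristic functions
of the arbitrarily small neighbourhoods \(x+p^rL_r\) of \(x\). Averaging over
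a compact open subgroup of \(\Q_p^\times\times\mathrm O(V_p,\qq)\) gives a
positive multiple of the characteristic function of the orbit of \(x\).
Such functions span \(\cS(\Omega_p)\).
\end{proof}

If \(d\le5\), then \(\dim M\ge5\) and every prime is isotropic. In this case
\(\cS'=\cS\), and the next subsection applies with \(\Sigma=\varnothing\).

\subsection{The anisotropic primes in degree six}
For \(d=6\), the isotropic primes are those split in the imaginary
quadratic field \(k_M\) of the binary space \(M\). At the other primes we
enlarge \(\cS'\) by using the action of \(\SL_2(F)\).

Fix \(\varphi=\bigotimes_{\mathfrak p}\varphi_{\mathfrak p}\), a pure tensor
over the primes of \(F\). By strong approximation, its translates span the
restricted product \(\Pi\) of the local representations
\(\Pi_{\mathfrak p}\) generated by the \(\varphi_{\mathfrak p}\). Take a
finite set \(\Sigma\) of anisotropic primes which contains those ramified in
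\(k_M\). We require that, at every other anisotropic \(p\), the function
\(\varphi_p\) belongs to \(\cS'_p\) and spans a line fixed by
\(\SL_2(\cO_F\otimes\Z_p)\).

Let \(\Pi_\Sigma\subset\Pi\) consist of the functions having the factor
\(\varphi_p\) at all these other primes. Every element of \(\Pi\) lies in
some \(\Pi_\Sigma\). Let \(R\subset F\) be the ring of elements integral at
those same primes. Put \(F_\Sigma=\prod_{p\in\Sigma}F\otimes\Q_p\). Let
\(\Pi^\circ\subset\Pi_\Sigma\) consist of the functions supported where
\(Q(x)\in F_\Sigma^\times\). It is stable under the upper triangular
matrices of \(\SL_2(R)\).

\begin{lemma}[Translates of good functions]\label{translates}\leavevmode
\begin{enumerate}
\item The space \(\Pi^\circ\) is spanned by functions \(\psi|m(u)\) with
\(\psi\in\Pi_\Sigma\cap\cS'\) and \(u\in R^\times\).
\item The space \(\Pi_\Sigma\) is spanned by the functions \(\psi|w\,n(r)\) with
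\(\psi\in\Pi^\circ\) and \(r\in R^\times\).
\end{enumerate}
In particular, upper triangular translates of \(\Pi_\Sigma\cap\cS'\) span a
space containing \(\Pi_\Sigma\).
\end{lemma}
\begin{proof}
First, \(R^\times\) is dense in \(F_\Sigma^\times\). By Dirichlet's theorem, a
given open set contains an element \(u\) with prescribed signs whose ideal
away from \(\Sigma\) has prime norm \(p\). Apply the product formula for the
quadratic character of \(k_M\) to \(\Nm u\). It shows that \(p\) splits in
\(k_M\) for one choice of the sign of \(\Nm u\). For this choice
\(u\in R^\times\).

Let \(t\in F_\Sigma^\times\) and \(p\in\Sigma\). The sum of \(M_p\) and the form
\(u\mapsto\tr(tu^2)\) has dimension at least five, so it is isotropic. The
two forms thus represent opposite nonzero values. This is an open
condition on \((t,u)\). Hence some \(u\in R^\times\) carries every \(x\) with
\(Q(x)\) near \(t\) into \(\prod_{p\in\Sigma}\Omega_p\). The space \(\Pi^\circ\) is
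stable under multiplication by locally constant functions of
\(Q(x)\in F_\Sigma\). A partition of unity and Lemma~\ref{local} now give (1).

For (2), by density it suffices to show that the functions
\(\psi|w\,n(r)\) span \(\Pi_{\mathfrak p}\), where \(r\in F_{\mathfrak p}\) and
\(\psi\in\Pi_{\mathfrak p}\) is supported on \(Q\ne0\). If they do not, the
quotient is a nonzero smooth representation of the upper unipotent group.
It has a nonzero eigenfunctional for that group. For any
\(\psi\in\Pi_{\mathfrak p}\), the difference \(\psi|n(r)-\psi\) is supported on
\(Q\ne0\). The functional is therefore also invariant under the lower
unipotent group, and so it defines a character of the metaplectic group.
This character is genuine, since \(\dim_FV\) is odd. No such character
exists, because the metaplectic extension does not split \cite{We}.

The last assertion follows because \(w\) preserves \(\Pi_\Sigma\cap\cS'\) and
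normalizes the diagonal matrices.
\end{proof}

Let \(\psi\in\Pi_\Sigma\cap\cS'\). Call \(u\in\cO_F\) \emph{admissible} if it is
totally positive, has prime norm, and is congruent to one modulo a fixed
sufficiently divisible integer, depending on \(\psi\). Then \(u\) acts
trivially on the \(\Sigma\)-components of \(\psi\), and \(\Nm u\) is isotropic.
Thus \(\psi|m(u)^{\pm1}\) lies in \(\cS'\) and is good. We use Hecke's theorem
on primes in sectors \cite{He} in the following form. If
\(O\subset\mathbb R_{>0}^d\) is open and nonempty, then every sufficiently
large dilate of \(O\) contains an admissible \(u\).

\section{Convergence and the Hilbert transformation law}\label{sec:hilbert}

\subsection{Bounding the coefficients}
\begin{lemma}[A bound independent of the level]\label{sup}
For \(k>0\) there are constants \(K_k,X_k\) with the following property. Let
\(g\) be a cusp form of weight \(k\) for a subgroup of finite index. Write
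\(g|\gamma=\sum_{\nu>0}g_\gamma(\nu)e(\nu\tau)\) for \(\gamma\) over
\(\SL_2(\Z)\). Then, for all \(\nu_0\),
\[
 |g_1(\nu_0)|\,\nu_0^{-k/2}\le
 K_k\max_\gamma\sum_{\nu\le X_k}|g_\gamma(\nu)|\,\nu^{-k/2}.
\]
\end{lemma}
\begin{proof}
Put \(y=\operatorname{Im}\tau\) and \(\|g\|=\sup y^{k/2}|g|\). Integration at
\(y=1/\nu_0\) bounds the left side by \(e^{2\pi}\|g\|\). The norm is also the
supremum of \(y^{k/2}|(g|\gamma)(\tau)|\) over all \(\gamma\) and
\(y\ge\sqrt3/2\).

Let \(\chi\) be piecewise linear, zero for \(\nu\le X-1\) and one for
\(\nu\ge X\). The series \(\sum\chi(\nu)g_\gamma(\nu)e(\nu\tau)\) is the
convolution of \(g|\gamma\), taken at height \(1/2\), with a kernel whose
Fourier transform is \(\chi(\nu)e^{-2\pi\nu(y-1/2)}\). The \(L^1\)-norm of the
kernel is bounded by a constant times the Sobolev \(H^1\)-norm of this
transform. It is thus \(O(ye^{-2\pi(X-1)(y-1/2)})\). For \(X\) large in terms
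of \(k\), this part contributes at most \(\|g\|/2\). The rest is bounded by a
constant times the displayed sum, since
\(y^{k/2}e^{-2\pi\nu y}=O(\nu^{-k/2})\).
\end{proof}

\begin{proposition}[Convergence and finite dimension]\label{growth}
Let \(d\le6\) and \(\varphi\in\cS\). Each \(f_\m(\varphi)\) converges absolutely
on \(\HH^d\). The classes \(T_\m(t,\varphi)\) span a finite-dimensional space.
\end{proposition}
\begin{proof}
We may assume that \(\varphi\) is a pure tensor. Below \(K\) denotes positive
integers depending on \(\varphi\) and \(a\), but not on \(\ell\). Normalize the
coefficients by
\[
 b_\m(t,\psi)=c_\m(t,\psi)\,t^{-\m/2}(\Nm t)^{-3/4},\qquad
 b(t,\psi)=\max_\m|b_\m(t,\psi)| .
\]
By \eqref{borel}, \(b(u^2t,\psi|n(r)m(u))=b(t,\psi)\).

\smallskip\noindent\emph{A finite family of functions.}
A congruence subgroup \(\Gamma_0\) fixes the line \(\CC\varphi\). Let
\(g_1,\dots,g_h\) represent its cusps. By Lemma~\ref{translates}, there are
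\(\Sigma\) and a finite set \(\Psi\subset\Pi_\Sigma\cap\cS'\) such that every
\(\varphi|g_i\) is a combination of upper triangular translates of \(\Psi\).
Put
\[
 \mathsf G(x)=\max\{b(t,\psi):\psi\in\Psi,\ \Nm t\le x\}.
\]
The relevant \(t\) lie in one lattice \(\mathfrak a=K^{-1}\cO_F\), and a
subgroup of finite index in the units fixes each \(\psi\). The maximum is
therefore over a finite set.

Let \(\psi\in\Psi\), and let \(\mathfrak c\) be the ideal generated by the first
column of \(g\in\SL_2(F)\). We claim that
\begin{equation}\label{cusps}
 b(t,\psi|g)\le K\,\mathsf G\bigl(K\,\Nm t/(\Nm\mathfrak c)^2\bigr),
 \qquad b(t,\psi|g)=0\ \text{ unless }t\in K^{-1}\mathfrak c^2 .
\end{equation}
Indeed, \(\psi\) is a fixed combination of translates \(\varphi|g'\). Write
\(g'g=\gamma g_i\,n(r)m(u)\) with \(\gamma\in\Gamma_0\). Comparing first columns
gives \(K\mathfrak c\subset u\cO_F\subset K^{-1}\mathfrak c\). The claim
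follows from the expression for \(\varphi|g_i\).

\smallskip\noindent\emph{A bound on one modular curve.}
Let \(u\) be admissible for \(\psi\), of norm \(p\). Then
\(g_u=\vartheta(\psi|m(u)^{-1})\) is a cusp form of weight \(k=a+3d/2\). For
\(\gamma\in\SL_2(\Z)\), the first column of \(m(u)^{-1}\gamma\) lies in
\(u^{-1}\cO_F\). There are \(O(p^{2d})\) totally positive elements of
\((Kp^2)^{-1}\cO_F\) with trace at most \(X_k\). Also
\(t^{\m/2}(\Nm t)^{3/4}\le(\tr t)^{k/2}\). By Lemma~\ref{sup} and
\eqref{cusps}, the coefficient of \(g_u\) at \(\nu\) has absolute value at most
\begin{equation}\label{curvebound}
 K_0\,\nu^{k/2}p^{2d}\,\mathsf G(K_0p^2).
\end{equation}

\smallskip\noindent\emph{Isolating one index.}
Let \(t\in\mathfrak a\) be totally positive, and put \(y=t/u^2\). Suppose that
\(t'\in\mathfrak a\) and that \(s=(t'-t)/u^2\) has trace zero. For large \(p\),
the element \(s\) is integral at the primes above \(p\) other than \(u\). The
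completion at \(u\) is \(\Q_p\), so the trace condition makes \(s\) integral
there too. Hence \(s\in\mathfrak a\). The coefficient of \(g_u\) at \(\tr y\) is
therefore
\begin{equation}\label{face}
 \sum_{\substack{s\in\mathfrak a,\ \tr s=0\\ y+s\gg0}}\ \sum_\m
 (y+s)^{\m/2}\,\Nm(y+s)^{3/4}\,b_\m(t+u^2s,\psi).
\end{equation}

Fix \(T\) with \(T^d>2K_0\). At \(y=(T,\dots,T)\), the inequality of arithmetic
and geometric means gives \(\Nm(y+s)<\Nm y\) for each of the finitely many
\(s\ne0\) of trace zero with \(y+s\ge0\). There are thus \(\theta\in(\frac12,1)\)
and a small neighbourhood \(O\) of this point on which \(\Nm y>2K_0\) and
\(\Nm(y+s)\le\theta\,\Nm y\) for all \(s\ne0\) in \eqref{face}. Note that
\(p^2=\Nm t/\Nm y\). If \(y\in O\), then \eqref{curvebound} and \eqref{face}
give
\begin{equation}\label{onerow}
 \Bigl|\sum_\m y^{\m/2}b_\m(t,\psi)\Bigr|
 \le K(\Nm t)^d\,\mathsf G(\theta\,\Nm t).
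\end{equation}

The functions \(y^{\m/2}\) are linearly independent on \(O\). Choose small
open sets \(O_j\subset O\), one for each \(\m\), so that the matrix
\((y_j^{\m/2})\) has a bounded inverse for \(y_j\in O_j\). After multiplying
\(t\) by the square of a unit fixing \(\Psi\), we may assume that
\(t/(\Nm t)^{1/d}\) lies in a fixed compact set. By Hecke's theorem there is
\(x_0\), independent of \(\ell\), such that for \(\Nm t>x_0\) we can find
admissible \(u_j\) with \(t/u_j^2\in O_j\). Inverting the matrix in
\eqref{onerow}, we obtain
\[
 b(t,\psi)\le K(\Nm t)^d\,\mathsf G(\theta\,\Nm t)\qquad(\Nm t>x_0).
\]

Iteration gives \(\mathsf G(x)\le\exp O(\log^2x)\). This proves convergence
for \(\Psi\), and hence for \(\varphi\). Iteration also shows that
\(\mathsf G(x_0)=0\) implies \(\mathsf G=0\). Thus a linear form which kills
certain finitely many classes kills all \(T_\m(t,\varphi)\). This proves the
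second assertion.
\end{proof}

\subsection{The transformation law}
Put \(D_\m(\psi)=f_\m(\psi|w)-f_\m(\psi)|w\), a holomorphic function on
\(\HH^d\). If \(\psi|m(u)\) is good, then \eqref{borel} and the relation
\(m(u)w=w\,m(u)^{-1}\) give
\begin{equation}\label{defect}
 \sum_{|\m|=a}u^{-\m}D_\m(\psi)(\tau/u^2)=0\qquad(\tau\in\HH).
\end{equation}

\begin{proposition}[A single weight]\label{single}
Let \(d\le6\). Suppose that \(\ell\) is such that \(c_{\m'}=0\) for all
\(\m'\ne\m\). Then \(f_\m(\varphi|g)=f_\m(\varphi)|g\) for all \(\varphi\in\cS\)
and \(g\in\widetilde G\).
\end{proposition}
\begin{proof}
By \eqref{borel} it suffices to treat \(g=w\) and a pure tensor \(\varphi\).
Let \(\psi\in\Pi_\Sigma\cap\cS'\). The points \(iy/u^2\), with \(y>0\) real and
\(u\) admissible, are dense in \(i\mathbb R_{>0}^d\). Hence \eqref{defect} gives
\(D_\m(\psi)=0\). By Lemma~\ref{translates}(1), \(D_\m\) vanishes on
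\(\Pi^\circ\).

Now let \(\psi\in\Pi^\circ\) and \(r\in R^\times\). Write
\(w\,n(r)w=\beta_1w\beta_2\) with \(\beta_i\) upper triangular over \(R\). Since
\(\psi|\beta_1\in\Pi^\circ\),
\[
 f_\m(\psi|w\,n(r)w)=f_\m(\psi)|\beta_1w\beta_2
 =f_\m(\psi)|w\,n(r)w=f_\m(\psi|w\,n(r))|w .
\]
By Lemma~\ref{translates}(2), \(D_\m\) vanishes on \(\Pi_\Sigma\), which
contains \(\varphi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{k3main}]
Part (1) is contained in Proposition~\ref{growth}. Let \(d\le5\). Every
function is good, so \eqref{defect} holds for all \(\psi\) and all
\(u\in F^\times\). By continuity it holds for \(u\in(\mathbb R^\times)^d\).
Changing signs separates the classes of \(\m\) modulo two. For each
\(\epsilon\in\{0,1\}^d\), analytic continuation gives
\begin{equation}\label{parity}
 \sum_{\m\equiv\epsilon}z^{(\m-\epsilon)/2}D_\m(\psi)(z)=0 .
\end{equation}
If \(|\epsilon|=a\), the only term is \(\m=\epsilon\). In that case
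\(f_\epsilon(\varphi)|g=f_\epsilon(\varphi|g)\) for all \(g\). All these series
have totally positive indices, so \(f_\epsilon(\varphi)\) is a cusp form.

In general fix \(z\). By \eqref{borel}, the value
\((f_\m(\varphi|g^{-1})|g)(z)\) depends on \(g\) only through
\(s=\mathsf c/(\mathsf cz+\mathsf d)\in\CC^d\). Call it \(P_\m(s)\). These
points \(s\) form a Zariski dense set, and two distinct ones differ in every
coordinate. Any two distinct points \(s,s'\) belong to some pair \(g,wg\), and
then \(s'-s=((\mathsf az+\mathsf b)(\mathsf cz+\mathsf d))^{-1}\). Apply
\eqref{parity} to \(\varphi|(wg)^{-1}\) at the point \(gz\). This gives
\[
 \sum_{\m\equiv\epsilon}(s'-s)^{-(\m-\epsilon)/2}
 \bigl(P_\m(s)-P_\m(s')\bigr)=0 .
\]
Given \(s_0\in\CC^d\), choose points \(s'\) for which the square matrix of
these equations is defined and invertible at \(s=s_0\). Cramer's rule gives
a rational function, regular at \(s_0\), which agrees with \(P_\m\) at all
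points \(s\) in a Zariski neighbourhood of \(s_0\). By density these rational
functions coincide. Hence \(P_\m\) is a polynomial, of degree bounded in
terms of \(a\) and \(d\). Interpolation at fixed matrices \(g\) shows that its
coefficients are holomorphic in \(z\). For \(g\) fixing \(\varphi\), this is the
quasimodular law.
\end{proof}

\section{Transfer to the abelian scheme}\label{sec:abelian}

\subsection{The projector}
Put \(\mathcal E=\mathfrak h_1(A/X)\otimes\mathfrak h_1(A/X)^\vee\). A
polarization makes it a summand of \(\mathfrak h^2(A^2/X)(1)\). Its
realization contains \(V\), acting by left multiplication. Scale the trace
form on \(\mathcal E\) so that it restricts to the form of \(V\).

We use two standard facts. First,
\(\Hom(\one,\mathcal E_c)=\operatorname{End}(A_c)\otimes\CC\) injects into the
realization. Second, an endomorphism of a sum of copies of \(\mathcal E\)
with zero realization is nilpotent. On the generic fibre this is Kimura's
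theorem \cite{Ki}. A power is therefore supported on closed fibres, and
such a correspondence has square zero.

Apply (KS) to a very general fibre of \(S\). Its transcendental space is
\((V,-2\qq)\). For \(d=1\) this space embeds in \(U^3\). For \(d=2\) it has Witt
index two by Lemma~\ref{alpha}, so it embeds in some
\(U^3\oplus\langle-n\rangle\). Thus \cite{Fl} applies for \(d\le2\). The full
Clifford algebra is a sum of two copies of its even part, and left
multiplication by \(V\) is off-diagonal, with multiples of the Kuga--Satake
map as entries. Spreading the cycle over a finite cover \(C\) gives a
morphism \(\kappa:\cV\to\mathcal E\) which realizes the inclusion of \(V\).

The isometry equal to \(-1\) on \(V_i\) and to \(1\) on the other \(V_j\) induces
an automorphism \(\iota_i\) of the complex Clifford algebra. It commutes with
left multiplication by \(\prod_j\operatorname{Spin}(V_j)\), so it belongs to
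\(\operatorname{End}(A/X)\otimes\CC\). Put
\(\kappa_i=\frac12(1-\operatorname{Ad}\iota_i)\kappa\). Then
\(\kappa_i\kappa_i^\vee\) realizes the orthogonal projector onto \(V_i\). Take
its normalized trace from \(C\) to \(X\). By nilpotence, some polynomial in
this trace is a self-adjoint idempotent \(e_i\) with the same realization.

Fix any such idempotents, and let \(\cW_i\subset\mathcal E\) be their images.
Each has dimension three. The projector used in the introduction is the one
from \(\mathcal E^{\otimes a}\) onto
\[
 \cW_\m=\bigotimes_i\cH^{m_i}\cW_i,\qquad\text{so that}\qquad
 S_\m(x)=\Bigl[P_x,\ \bigotimes_ih_{m_i}(e_ix)\Bigr].
\]

\subsection{The Heegner series}
\begin{proof}[Proof of Theorem~\ref{main}]
Form the orthogonal sum \(\cW=\bigoplus\cW_i\) and the morphism
\(\kappa'=(e_i\kappa)_i:\cV\to\cW\). Its realization is an isometry, so
\(\kappa'\kappa'^\vee\) is self-adjoint and unipotent. Replace \(\kappa'\) by
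\((\kappa'\kappa'^\vee)^{-1/2}\kappa'\). Then \(\kappa'\) sends \(\delta\) to
\(\sum\delta_i\). On a CM fibre it sends \(x\) to \(\sum e_ix\), since this can
be checked in the realization.

The composite \(\Sym^a\cV\to\Sym^a\cW\to\cW_\m\) therefore kills the
multiples of \(\delta\). It sends \(h_a(x)\) to a fixed nonzero multiple of
\(\bigotimes_ih_{m_i}(e_ix)\). Replacing \(x\) by \(ux\) multiplies this class by
\(u^\m\). By \eqref{components}, the composite kills \(T_{\m'}(t,\varphi)\) for
\(\m'\ne\m\). It sends \(T_\m(t,\varphi)\) to a fixed nonzero multiple of the
pullback of \(Z_\m(t,\varphi)\).

Pullback to a finite cover is injective. Any linear form on
\(\CH(X,\cW_\m)\) thus extends to the direct limit over covers. Composing it
with the morphism above gives a form \(\ell\) to which
Proposition~\ref{single} applies. Each scalar series obtained from
\(\Phi_\m(\varphi)\) therefore satisfies the asserted transformation law. All
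its translates have totally positive indices, so it lies in \(S(\varphi)\).
The coefficients span a finite-dimensional space by
Proposition~\ref{growth}. Hence
\(\Phi_\m(\varphi)\in S(\varphi)\otimes\CH^{a+1}(A^{2a})\).
\end{proof}

\end{document}
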